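\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathbb{H}^d}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cK}{\mathcal{K}^d}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\oV}{\overline{V}}
\newcommand{\TG}{\mathrm{G}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\dW}{\mathbf{d}_{\rm Wass}}
\newcommand{\dK}{\mathbf{d}_{\rm Kol}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{A short proof of the central limit theorem\\ for Boolean models in hyperbolic space}
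\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hug, Last and Schulte proved that geometric functionals of a Boolean model in hyperbolic space, observed in growing balls, are asymptotically normal. They obtained convergence in distribution, a rate in the Wasserstein distance and a rate in the Kolmogorov distance under second, third and fourth moment conditions, respectively. Here all three assertions are derived from one inequality, whose proof requires a single variance estimate and no second-order Poincar\'e inequality. It also gives the Kolmogorov rate under the third moment condition. Short proofs of the general formulas for means and covariances and of the lower variance bound are included.
\end{abstract}

\section{Introduction}

A Boolean model is the region covered by a Poisson collection of particles. Its volume, surface area or Euler characteristic in a large window is composed of many weakly dependent contributions, although a large particle couples distant parts of the window. We give a short proof that such quantities are approximately normal, with an error of the same form as for sums of independent random variables.

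Let $\eta$ be a Poisson process of compact convex subsets of the hyperbolic space $\Hd$, $d\ge2$, whose law is invariant under isometries, and put
\[
Z:=\bigcup_{K\in\eta}K .
\]
We write $\oV(A)$ for the volume of the $1$-parallel set of $A$, and $U:=\oV(\TG)$, where $\TG$ is the typical particle. Hug, Last and Schulte \cite{HLS24} studied $\phi(Z\cap W)$ for additive functionals $\phi$ and compact convex windows $W$. The present paper treats their general theorems.

\begin{itemize}
\item \emph{Central limit theorems.} Let $\sigma^2$ be the variance of $\phi(Z\cap W)$. We show that, after standardization, the Wasserstein and the Kolmogorov distance to the normal law are both at most
\[
C\,\frac{\oV(W)}{\sigma^2}\,\E\big[U^2\min\{1,U/\sigma\}\big].
\]
This contains all three parts of the central limit theorem \cite[Theorem 7.1]{HLS24}, which is our main concern.
\item \emph{Means, covariances and lower variance bounds.} The formulas of \cite[Theorems 4.1 and 5.1]{HLS24} are power series in one bounded operator $T$. The lower bound \cite[Theorem 6.1]{HLS24} follows in a few lines from the invertibility of $e^{-T}$, without the reverse Poincar\'e inequality of \cite{ST}. We do not revisit the evaluation of the formulas for particular intrinsic volumes.
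\end{itemize}

In Euclidean space, central limit theorems for general geometric functionals were established in \cite{HLS16} and refined in \cite{BST,LP}. The proof in \cite{HLS24} follows \cite{BST}. It constructs a covering of $\Hd$ in the half-space model, invokes three second-order Poincar\'e inequalities and a fourth moment estimate from \cite{BPT,LPS}, and bounds seven error terms. Inequalities of this type have been streamlined in \cite{Tr,TY}. The version in \cite[Theorem 2.1]{TY} involves six integrals, five of them for the Kolmogorov distance. One of these is the integrated fourth moment of the difference operator, which is the source of the fourth moment condition on $U$.

Like the proofs of those inequalities (see \cite{Ch,LPS}), our argument combines Stein's equation, a covariance identity and the ordinary Poincar\'e inequality. However, we do not split the increments of the Stein solution into a linear part and a remainder. For the standardized functional $X$ we keep the exact identity
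\begin{equation}\label{eq:kernel}
\E[Xf(X)]=\E\int_\R f'(X+u)H(u)\,\dint u
\end{equation}
with a random function $H$, and apply the Poincar\'e inequality to $H(u)$ for each fixed $u$. This is easy, because a new particle affects only the contributions of the particles that it hits. Then $H$ can be replaced by its mean at a cost that depends on $f$ only through $\sup|f'|$, so that the same estimate serves both distances. No Skorohod integral or inverse Ornstein--Uhlenbeck generator is needed.

Identities of the form \eqref{eq:kernel} are classical in Stein's method. The closest general result is the five-term Kolmogorov bound of Chen, R\"ollin and Xia \cite[Theorem 2.1]{CRX}, which extends work of Chen and Shao \cite{CS}. Our Lemma \ref{lem:stein} is a variant in which the fluctuation of $H$ is measured in $L^1(\R)$, and this shortens the proof. Its last step, where the Kolmogorov distance is bounded in terms of itself, is the recursive argument used in \cite{CRX} and credited there to Rai\v{c} and to Chen and R\"ollin; compare also \cite{Bo}. The inclusion--exclusion and Fubini arguments in Section \ref{sec:aux} come from \cite{HLS16,HLS24}. We only replace the explicit covering by the standard device of a maximal separated set.

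Section \ref{sec:model} introduces the model and states the textbook results that we use. The theorems are formulated in Sections \ref{sec:clt} and \ref{sec:mom}. Sections \ref{sec:aux}--\ref{sec:proofclt} contain the complete proof of the central limit theorems. The results on moments, which that proof does not use, are shown in Section \ref{sec:proofmom}.

\section{Boolean models and geometric functionals}\label{sec:model}

\subsection{Stationary particle processes}

Let $V_d$ be the volume on $\Hd$ and $\BB(x,r)$ the closed ball with center $x$ and radius $r$. We fix $\sfp\in\Hd$ and put $\BB_r:=\BB(\sfp,r)$. Then $V_d(\BB_R)=\omega_d\int_0^R\sinh^{d-1}(s)\,\dint s$, where $\omega_d$ is the area of the unit sphere in $\R^d$. Hence
\begin{equation}\label{eq:growth}
\lim_{R\to\infty}V_d(\BB_{R+r})/V_d(\BB_R)=e^{(d-1)r},\qquad r\in\R .
\end{equation}
Let $\cK$ be the space of compact convex sets. For $A\in\cK$, let $A^{(1)}$ be the set of points at distance at most $1$ from $A$, and $\oV(A):=V_d(A^{(1)})$. Thus $\oV(\varnothing)=0$, while $\oV(A)\ge V_d(\BB_1)$ for $A\ne\varnothing$. The isometry group of $\Hd$ is unimodular. Its Haar measure $\lambda$ is normalized by $\lambda\{\varrho:\varrho x\in\cdot\}=V_d$ for $x\in\Hd$.

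Throughout, $\eta$ is a Poisson process of nonempty sets from $\cK$. Its intensity measure $\Lambda\ne0$ is isometry invariant and gives finite mass to the particles hitting any fixed ball. The \emph{intensity} $\gamma$ and the \emph{typical particle} $\TG$ satisfy
\begin{equation}\label{eq:Lambda}
\int g\,\dint\Lambda=\gamma\,\E\int g(\varrho\TG)\,\lambda(\dint\varrho)
\end{equation}
for measurable $g\ge0$. We recall their construction from \cite{HLS24}. Let $c(K)$ be a measurable, isometry covariant center of $K$, let $B$ be a ball of volume one, and let $\Lambda_0$ be the restriction of $\Lambda$ to $\{K:c(K)\in B\}$. Inserting $1=\int\I\{\varrho^{-1}c(K)\in B\}\,\lambda(\dint\varrho)$ and using the invariance of $\Lambda$ gives $\int g\,\dint\Lambda=\iint g(\varrho K)\,\lambda(\dint\varrho)\,\Lambda_0(\dint K)$. The choice $g(K)=\I\{K\cap\BB_1\neq\varnothing\}$ shows that $\int\oV\,\dint\Lambda_0<\infty$, so $\gamma:=\Lambda_0(\cK)$ is finite. To obtain $\TG$, draw a set from $\Lambda_0/\gamma$ and move its center to $\sfp$ by a uniformly chosen isometry. Then \eqref{eq:Lambda} holds by the right invariance of $\lambda$, and
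\[
U:=\oV(\TG)\qquad\text{satisfies}\qquad \E U<\infty .
\]

\subsection{Geometric functionals}

Let $\phi$ be a measurable real function on the finite unions of sets from $\cK$. We call $\phi$ \emph{admissible} if it is additive, that is, $\phi(\varnothing)=0$ and $\phi(A\cup B)=\phi(A)+\phi(B)-\phi(A\cap B)$, and if
\[
M(\phi):=\sup\{|\phi(K)|:K\in\cK\text{ lies in a ball of radius }1\}<\infty .
\]
An admissible functional that is isometry invariant is called \emph{geometric}.

The letter $C$ denotes finite constants that depend only on $d$, $\gamma$, the law of $\TG$ and the functionals under consideration. We write $\|\cdot\|_p$ for the norm of $L^p(\BP)$ and $N$ for a standard normal random variable.

\subsection{Basic facts from probability}

Let $\zeta$ be a Poisson process with $\sigma$-finite intensity measure $\nu$, and let $F(\zeta)$ and $F'(\zeta)$ be square integrable. Put $D_xF(\zeta):=F(\zeta+\delta_x)-F(\zeta)$. The Poincar\'e inequality \cite[Theorem 18.7]{LP} states that
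\begin{equation}\label{eq:poincare}
\Var F(\zeta)\le\int\|D_xF(\zeta)\|_2^2\,\nu(\dint x).
\end{equation}
Let $\zeta_s$ arise from $\zeta$ by deleting each point independently with probability $s$ and adding an independent Poisson process with intensity measure $s\nu$. If the right side of \eqref{eq:poincare} is finite for $F$ and for $F'$, then \cite[Theorem 20.2]{LP}
\begin{equation}\label{eq:cov}
\Cov(F(\zeta),F'(\zeta))=\int_0^1\!\!\int\E\big[D_xF(\zeta_s)\,D_xF'(\zeta)\big]\,\nu(\dint x)\,\dint s .
\end{equation}

Let $h:\R\to\R$ be $1$-Lipschitz, or continuous with values in $[0,1]$. By \cite[Lemma 2.4]{CGS} there is a function $f\in C^1(\R)$ with
\begin{equation}\label{eq:stein}
f'(x)-xf(x)=h(x)-\E h(N),\qquad |f|\le2,\qquad |f'|\le 2 .
\end{equation}
These three facts are the only probabilistic results quoted in the proof of the central limit theorems.

\section{Central limit theorems}\label{sec:clt}

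The distances $\dW(X,N)$ and $\dK(X,N)$ are the suprema of $|\E h(X)-\E h(N)|$ over all $1$-Lipschitz functions $h$ and over all $h=\I_{(-\infty,z]}$, $z\in\R$, respectively.

\begin{theorem}\label{thm:main}
Suppose that $\E U^2<\infty$ and that $\phi$ is admissible. Let $W\in\cK$ be such that $\sigma^2:=\Var\phi(Z\cap W)>0$, and put $X_W:=(\phi(Z\cap W)-\E\phi(Z\cap W))/\sigma$. Then
\[
\dW(X_W,N)+\dK(X_W,N)\le C\,\frac{\oV(W)}{\sigma^2}\,\E\big[U^2\min\{1,U/\sigma\}\big],
\]
where $C$ does not depend on $W$.
\end{theorem}

\begin{corollary}\label{cor:balls}
Let $\phi$ be admissible and suppose that
\begin{equation}\label{eq:liminf}
\liminf_{R\to\infty}\Var\phi(Z\cap\BB_R)/V_d(\BB_R)>0 .
\end{equation}
\begin{itemize}
\item[\rm(a)] If $\E U^2<\infty$, then $X_{\BB_R}$ converges to $N$ in both distances, and hence in distribution, as $R\to\infty$.
\item[\rm(b)] If $\E U^3<\infty$, then there are constants $C$ and $r_0$, determined by $d$, $\gamma$, the law of $\TG$ and $\phi$, such that
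\[
\dW(X_{\BB_R},N)+\dK(X_{\BB_R},N)\le\frac{C}{\sqrt{V_d(\BB_R)}},\qquad R\ge r_0 .
\]
\end{itemize}
\end{corollary}

Corollary \ref{cor:balls} contains \cite[Theorem 7.1]{HLS24}, where $\phi$ is geometric and the Kolmogorov bound is stated for $\E U^4<\infty$. The multivariate result \cite[Theorem 7.3]{HLS24} follows as well.

\begin{corollary}\label{cor:multi}
Let $\E U^2<\infty$ and let $\phi_1,\dots,\phi_m$ be admissible. If the covariance matrix of
\[
V_d(\BB_R)^{-1/2}\big(\phi_i(Z\cap\BB_R)-\E\phi_i(Z\cap\BB_R)\big)_{i=1}^m
\]
tends to $\Sigma$ as $R\to\infty$, then this vector converges in distribution to a centered Gaussian vector with covariance matrix $\Sigma$.
\end{corollary}

\begin{remark}
The proof of Theorem \ref{thm:main} applies without change to stationary Boolean models in $\R^d$, with $\lambda$ the Lebesgue measure on the translations. For $\phi=V_d$ the particles need only be compact, since Lemma \ref{lem:moment} is then trivial.
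\end{remark}

\section{Mean values, covariances and lower variance bounds}\label{sec:mom}

For functions $g$ on $\cK$ define
\[
Tg(A):=\int g(A\cap K)\,\Lambda(\dint K).
\]
Thus $T^ng(A)$ is the integral of $g(A\cap K_1\cap\dots\cap K_n)$ with respect to $\Lambda^n$. For admissible $\phi$ and $\psi$ put $\phi^*(A):=\E\phi(Z\cap A)-\phi(A)$ and
\[
g_1:=\sum_{n=1}^\infty\frac{(-T)^{n-1}\phi}{n!},\qquad
g_2:=\sum_{n=1}^\infty\frac{T^{n-1}(\phi^*\psi^*)}{n!}.
\]
For a unit tangent vector $\theta$ at $\sfp$ and $t\in\R$, the balls $\BB^R_{\theta,t}:=\BB(\exp_\sfp((R+t)\theta),R)$ increase with $R$. The closure of their union is the horoball $\BB_{\theta,t}$. Let $\mu_{\rm hb}$ be the image of the measure $\frac{d-1}{\omega_d}e^{(d-1)t}\,\dint t\,\dint\theta$ under $(\theta,t)\mapsto\BB_{\theta,t}$, where $\dint\theta$ is the surface measure on the unit sphere.

The next theorem restates \cite[Theorems 4.1, 5.1 and 6.1]{HLS24} in this notation.

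\begin{theorem}\label{thm:mom}
Let $\phi$ and $\psi$ be admissible. In the assertions concerning $g_2$, and in {\rm(c)}, assume that $\E U^2<\infty$.
\begin{itemize}
\item[\rm(a)] For $W\in\cK$,
\[
\E\phi(Z\cap W)=Tg_1(W),\qquad \Cov(\phi(Z\cap W),\psi(Z\cap W))=Tg_2(W).
\]
Both quantities are at most $C\oV(W)$ in absolute value.
\item[\rm(b)] If $\phi$ and $\psi$ are geometric and continuous on $\cK$, then
\[
\lim_{R\to\infty}\frac{Tg_j(\BB_R)}{V_d(\BB_R)}=\gamma\int\E g_j(\TG\cap B)\,\mu_{\rm hb}(\dint B),\qquad j=1,2,
\]
and the series defining $g_j$ may be integrated term by term.
\item[\rm(c)] If $\phi$ is geometric and $\BP(T^m|\phi|(\TG)>0)>0$ for some integer $m\ge0$, then \eqref{eq:liminf} holds.
\end{itemize}
\end{theorem}

\section{Two auxiliary bounds}\label{sec:aux}

\begin{lemma}\label{lem:int}
For $A\in\cK$ and measurable $a:(0,\infty)\to[0,\infty)$,
\[
\int a(\oV(K))\,\oV(K\cap A)\,\Lambda(\dint K)\le\gamma\,\oV(A)\,\E[Ua(U)].
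\]
In particular, since $\oV(K\cap A)\le\oV(K)$,
\begin{equation}\label{eq:power}
\int\oV(K\cap A)^j\,\Lambda(\dint K)\le\gamma\,\oV(A)\,\E U^j,\qquad j=1,2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $(K\cap A)^{(1)}\subseteq K^{(1)}\cap A^{(1)}$. By \eqref{eq:Lambda} and Fubini's theorem, the first integral is therefore at most
\[
\gamma\,\E\Big[a(U)\int_{A^{(1)}}\lambda\{\varrho:\varrho^{-1}x\in\TG^{(1)}\}\,V_d(\dint x)\Big]=\gamma\,\oV(A)\,\E[Ua(U)].\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:moment}
If $\phi$ is admissible, then $|\phi(A)|+\|\phi(Z\cap A)\|_8\le C\oV(A)$ for all $A\in\cK$.
\end{lemma}

\begin{proof}
Choose a maximal set of points $x_1,\dots,x_m\in A$ with mutual distances greater than $1$. The balls $B_i:=\BB(x_i,1)$ cover $A$, and the balls $\BB(x_i,1/2)$ are disjoint subsets of $A^{(1)}$. Comparing volumes, we see that $m\le\oV(A)/V_d(\BB_{1/2})$ and that each $B_i$ meets at most $c:=V_d(\BB_{5/2})/V_d(\BB_{1/2})$ of the balls $B_j$. Hence at most $2^cm$ of the convex sets $A_I:=A\cap\bigcap_{i\in I}B_i$, $I\neq\varnothing$, are nonempty. By inclusion--exclusion,
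\[
|\phi(A)|\le\sum_I|\phi(A_I)|,\qquad |\phi(Z\cap A)|\le\sum_I|\phi(Z\cap A_I)| .
\]
Here $|\phi(A_I)|\le M(\phi)$. For $i\in I$, inclusion--exclusion over the $N_i$ particles hitting $B_i$ gives $|\phi(Z\cap A_I)|\le M(\phi)2^{N_i}$. Since $N_i$ is Poisson with mean $\gamma\E U$, we have $\|2^{N_i}\|_8\le C$, and the triangle inequality finishes the proof.
\end{proof}

For a locally finite configuration $\mu$ of particles with union $Z(\mu)$, and $A\in\cK$, put
\[
\Delta_A(\mu):=\phi(A)-\phi(Z(\mu)\cap A).
\]
Additivity gives, for $K,L,W\in\cK$,
\begin{equation}\label{eq:diff}
D_K\phi(Z\cap W)=\Delta_{K\cap W}(\eta),\qquad \Delta_A(\mu+\delta_L)=\Delta_A(\mu)-\Delta_{A\cap L}(\mu).
\end{equation}
Together with Lemma \ref{lem:moment}, the second identity yields
\begin{equation}\label{eq:Delta}
\|\Delta_A(\eta)\|_8+\|\Delta_A(\eta+\delta_L)\|_8\le C\oV(A).
\end{equation}

\section{A lemma on normal approximation}\label{sec:stein}

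\begin{lemma}\label{lem:stein}
Let $\E X=0$ and $\E X^2=1$. Let $H$ be a jointly measurable random function on $\R$ with $\E\int|H(u)|\,\dint u<\infty$, and suppose that \eqref{eq:kernel} holds for all $f\in C^1(\R)$ with bounded derivative. Put
\[
\alpha:=\int_\R\min\{1,|u|\}\,\E|H(u)|\,\dint u+\int_{-1}^1\sqrt{\Var H(u)}\,\dint u .
\]
Then $\dW(X,N)\le9\alpha$ and $\dK(X,N)\le22\alpha$.
\end{lemma}

\begin{proof}
Let $k(u):=\E H(u)$. Taking $f(x)=x$ shows that $\int k=1$, so $\alpha>0$. We may assume that $\alpha<\infty$. Treating $|u|\le1$ and $|u|>1$ separately, we get $\E\int|H-k|\le2\alpha$.

Let $h$ and $f$ be as in \eqref{eq:stein}, and suppose that $u\mapsto\E h(X+u)$ is $\ell$-Lipschitz. Put $b(u):=\E f'(X+u)$. Replacing $H$ by $k$ in \eqref{eq:kernel} costs at most $4\alpha$, whence
\[
|\E h(X)-\E h(N)|=\big|b(0)-\E[Xf(X)]\big|\le4\alpha+\int_\R|b(u)-b(0)|\,|k(u)|\,\dint u .
\]
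Clearly $|b(u)-b(0)|\le4$. By \eqref{eq:stein} and $\E|X|\le1$, we also have
\[
|b(u)-b(0)|\le\E\big|(X+u)f(X+u)-Xf(X)\big|+\ell|u|\le(4+\ell)|u| .
\]
Consequently,
\begin{equation}\label{eq:ell}
|\E h(X)-\E h(N)|\le(8+\ell)\alpha .
\end{equation}
For $1$-Lipschitz $h$ we can take $\ell=1$, which proves the first claim.

Now let $\delta:=\dK(X,N)$, $\varepsilon:=4\alpha$ and $h_z(x):=\varepsilon^{-1}\int_z^{z+\varepsilon}\I\{x\le t\}\,\dint t$. The function
\[
u\mapsto\E h_z(X+u)=\frac1\varepsilon\int_{z-u}^{z-u+\varepsilon}\BP(X\le t)\,\dint t
\]
has Lipschitz constant at most $\varepsilon^{-1}\sup_t\BP(t<X\le t+\varepsilon)\le1+2\delta/\varepsilon$. Moreover, $h_{z-\varepsilon}\le\I_{(-\infty,z]}\le h_z$, and the density of $N$ is bounded by $1/2$. Thus \eqref{eq:ell} gives
\[
\delta\le\varepsilon/2+(9+2\delta/\varepsilon)\alpha=11\alpha+\delta/2 .\qedhere
\]
\end{proof}

\section{Proofs of the central limit theorems}\label{sec:proofclt}

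\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $X:=X_W$. By Lemma \ref{lem:moment}, $\phi(Z\cap W)$ is square integrable. From \eqref{eq:poincare} and \eqref{eq:power}--\eqref{eq:Delta} we get
\begin{equation}\label{eq:upper}
\sigma^2\le\int\|\Delta_{K\cap W}(\eta)\|_2^2\,\Lambda(\dint K)\le C\oV(W).
\end{equation}

\emph{Step 1: The function $H$.} Let $\xi$ be a Poisson process on $\cK\times[0,2]$ with intensity measure $\Lambda(\dint K)\,\dint t$, and put $\eta_s:=\xi(\cdot\times[s,s+1])$ for $0\le s\le1$. Each $\eta_s$ has the law of $\eta$, and we take $\eta=\eta_0$. Then $\eta_s$ arises from $\eta$ in the way required in \eqref{eq:cov}. With $J(u,y):=\I\{u<y\}-\I\{u<0\}$, define
\[
Y_{K,s}(u):=\frac{\Delta_{K\cap W}(\eta_s)}{\sigma}\,J\Big(u,\frac{\Delta_{K\cap W}(\eta_0)}{\sigma}\Big),\qquad
H(u):=\int_0^1\!\!\int Y_{K,s}(u)\,\Lambda(\dint K)\,\dint s .
\]
Since $\int|J(u,y)|\,\dint u=|y|$, the Cauchy--Schwarz inequality and \eqref{eq:upper} show that $\E|Y_{K,s}(u)|$ is integrable in $(K,s,u)$. For $f\in C^1(\R)$ with bounded derivative,
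\[
D_Kf(X)=f(X+D_KX)-f(X)=\int_\R f'(X+u)\,J(u,D_KX)\,\dint u .
\]
Hence \eqref{eq:cov}, applied to $X$ and $f(X)$, is exactly \eqref{eq:kernel}.

\emph{Step 2: Its size and variance.} Fix $u\ne0$ and put $q_u(v):=\min\{1,|v/(\sigma u)|^3\}$. We have $|J(u,y)|\le\min\{1,|y/u|^3\}$. H\"older's inequality in the form $\|S_1S_2^3\|_2\le\|S_1\|_8\|S_2\|_8^3$ and \eqref{eq:Delta} therefore give
\begin{equation}\label{eq:Y}
\|Y_{K,s}(u)\|_2\le\frac C\sigma\,q_u(\oV(K))\,\oV(K\cap W).
\end{equation}
If a fixed point $(L,t)$ is added to $\xi$, then each of $\eta_0$ and $\eta_s$ either stays the same or gains the particle $L$. By \eqref{eq:Delta}, the new value of $Y_{K,s}(u)$ also satisfies \eqref{eq:Y}. By \eqref{eq:diff}, it equals the old value unless $K\cap L\cap W\ne\varnothing$, and in that case $\oV(K\cap L\cap W)\ge V_d(\BB_1)$. Thus
\begin{equation}\label{eq:DY}
\|D_{(L,t)}Y_{K,s}(u)\|_2\le\frac C\sigma\,q_u(\oV(K))\,\oV(K)\,\oV(K\cap L\cap W).
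\end{equation}
We integrate \eqref{eq:Y} and \eqref{eq:DY} over $(K,s)$. Minkowski's inequality and Lemma \ref{lem:int} yield
\begin{equation}\label{eq:H}
\|H(u)\|_2\le\frac C\sigma\,\oV(W)\,\E[Uq_u(U)]
\end{equation}
and
\[
\|D_{(L,t)}H(u)\|_2\le\frac C\sigma\,\oV(L\cap W)\,\E[U^2q_u(U)].
\]
By the Poincar\'e inequality for $\xi$ and \eqref{eq:power}, it follows that
\begin{equation}\label{eq:varH}
\sqrt{\Var H(u)}\le\frac C\sigma\,\oV(W)^{1/2}\,\E[U^2q_u(U)].
\end{equation}

\emph{Step 3: Integration over $u$.} For $v>0$ we have $\int q_u(v)\,\dint u=3v/\sigma$ and $\int|u|q_u(v)\,\dint u=3(v/\sigma)^2$. Hence
\[
\int_\R\min\{1,|u|\}\,q_u(v)\,\dint u\le\frac{3v}\sigma\min\{1,v/\sigma\},\qquad
\int_{-1}^1q_u(v)\,\dint u\le3\min\{1,v/\sigma\}.
\]
By \eqref{eq:H} and \eqref{eq:varH}, the quantity $\alpha$ of Lemma \ref{lem:stein} satisfies
\[
\alpha\le C\Big(\frac{\oV(W)}{\sigma^2}+\frac{\oV(W)^{1/2}}{\sigma}\Big)\,\E\big[U^2\min\{1,U/\sigma\}\big].
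\]
In view of \eqref{eq:upper}, the second term in parentheses is at most a constant multiple of the first. Lemma \ref{lem:stein} now gives the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:balls}]
Take $W=\BB_R$ in Theorem \ref{thm:main}. By \eqref{eq:liminf} and \eqref{eq:growth}, there is an $r_0$ such that $V_d(\BB_R)\le\oV(\BB_R)\le C\sigma^2$ for $R\ge r_0$. For these $R$, both distances are at most $C\,\E[U^2\min\{1,U/\sqrt{V_d(\BB_R)}\}]$. This proves (b), and (a) follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:multi}]
As in \cite{HLS24}, we use the Cram\'er--Wold device. For $a\in\R^m$ the functional $\sum_ia_i\phi_i$ is admissible. Apply Corollary \ref{cor:balls}(a) to it if $a^\top\Sigma a>0$, and Chebyshev's inequality if $a^\top\Sigma a=0$.
\end{proof}

\section{Proofs of the results on moments}\label{sec:proofmom}

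For $j\in\{1,2\}$, let $\cF_j$ be the Banach space of measurable functions $g$ on $\cK$ with $g(\varnothing)=0$ and $\|g\|:=\sup_{A\ne\varnothing}|g(A)|/\oV(A)^j<\infty$. The space $\cF_1$ is continuously embedded in $\cF_2$. If $\E U^j<\infty$, then $T:\cF_j\to\cF_1$ is bounded by \eqref{eq:power}. Lemma \ref{lem:moment} gives $\phi,\phi^*\in\cF_1$ and $\phi^*\psi^*\in\cF_2$, so the series defining $g_j$ converges absolutely in $\cF_j$.

The proofs of (a) and (b) below follow \cite{HLS24}, except that the operator $T$ lets us treat means and covariances together. The proof of (c) differs from theirs. Like the Euclidean argument in \cite{HLS16}, it starts from the series for the variance.

\begin{proof}[Proof of Theorem \ref{thm:mom}]
(a) Expand $\phi(Z\cap W)$ by inclusion--exclusion over the particles. Since the $n$-th factorial moment measure of $\eta$ is $\Lambda^n$, we obtain $\E\phi(Z\cap W)=Tg_1(W)$. Equivalently,
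\begin{equation}\label{eq:star}
\phi^*=-e^{-T}\phi .
\end{equation}
By \eqref{eq:diff}, $\E D_{K_1}\cdots D_{K_n}\phi(Z\cap W)=(-1)^n\phi^*(W\cap K_1\cap\dots\cap K_n)$. The covariance formula is therefore the Fock space identity \cite[Theorem 18.6]{LP}, which states for square integrable functionals $F,F'$ of $\eta$ that
\[
\Cov(F,F')=\sum_{n=1}^\infty\frac1{n!}\int\E[D_{K_1}\cdots D_{K_n}F]\;\E[D_{K_1}\cdots D_{K_n}F']\,\dint\Lambda^n .
\]
The bounds hold because $Tg_j\in\cF_1$.

(b) For isometry invariant $g\in\cF_j$, formula \eqref{eq:Lambda} and polar coordinates give
\begin{equation}\label{eq:polar}
\begin{split}
Tg(\BB_R)&=\gamma\,\E\int g(\TG\cap\BB(x,R))\,V_d(\dint x)\\
&=\gamma\,\E\int\!\!\int_{-R}^\infty g(\TG\cap\BB^R_{\theta,t})\sinh^{d-1}(R+t)\,\dint t\,\dint\theta .
\end{split}
\end{equation}
Let $R\ge1$ run through an arbitrary sequence tending to infinity. Call an invariant $g$ \emph{regular} if, for every $A\in\cK$ and every $\theta$,
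\[
g(A\cap\BB^R_{\theta,t})\to g(A\cap\BB_{\theta,t})\qquad\text{for almost every }t.
\]
For $t'>t$, the horoball $\BB_{\theta,t'}$ lies in the interior of $\BB_{\theta,t}$. So, for all but at most one $t$, the set $A$ either misses $\BB_{\theta,t}$ or meets its interior. In the latter case, convexity shows that the increasing sets $A\cap\BB^R_{\theta,t}$ have a dense union in $A\cap\BB_{\theta,t}$, and so they converge to it in the Hausdorff metric. Hence $\phi$ and $\psi$ are regular. Regularity is preserved by products and by norm convergent series. It is also preserved by $T$, by Fubini's theorem and dominated convergence. In view of \eqref{eq:star}, $g_1$ and $g_2$ are regular, and so are all terms of their series.

Let $g\in\cF_j$ be regular and divide \eqref{eq:polar} by $V_d(\BB_R)$. The weight $\sinh^{d-1}(R+t)/V_d(\BB_R)$ is at most $Ce^{(d-1)t}$ and tends to $\frac{d-1}{\omega_d}e^{(d-1)t}$. For fixed $\TG\subseteq\BB_r$, the factor $g(\TG\cap\BB^R_{\theta,t})$ is bounded and vanishes for $t>r$. Thus the normalized integral inside the expectation tends to $\int g(\TG\cap B)\,\mu_{\rm hb}(\dint B)$. Its absolute value is at most
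\[
\frac{\|g\|\,U^{j-1}}{V_d(\BB_R)}\int V_d\big(\TG^{(1)}\cap\BB(x,R+1)\big)\,V_d(\dint x)=\|g\|\,U^j\,\frac{V_d(\BB_{R+1})}{V_d(\BB_R)}\le C\|g\|\,U^j,
\]
so the expectations converge as well. Applied to $|g|$, the same bound gives $\int\E|g(\TG\cap B)|\,\mu_{\rm hb}(\dint B)\le C\|g\|$. This justifies the change in the order of integration and the termwise integration.

(c) The function $g:=(\phi^*)^2$ is nonnegative and invariant. By (a) and the first line of \eqref{eq:polar}, for $n\ge0$ and $R>r>0$,
\[
(n+1)!\,\Var\phi(Z\cap\BB_R)\ge T^{n+1}g(\BB_R)\ge\gamma\,V_d(\BB_{R-r})\,\E\big[\I\{\TG\subseteq\BB_r\}\,T^ng(\TG)\big].
\]
Suppose that \eqref{eq:liminf} fails. By \eqref{eq:growth}, the last expectation then vanishes for all $n$ and $r$. Hence almost surely $T^ng(\TG)=0$, and so $T^n|\phi^*|(\TG)=0$, for all $n\ge0$. Inverting \eqref{eq:star} in $\cF_1$ gives $\phi=-e^T\phi^*$. Therefore, for every $m$,
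\[
T^m|\phi|(\TG)\le\sum_{n=0}^\infty\frac{T^{m+n}|\phi^*|(\TG)}{n!}=0\qquad\text{almost surely},
\]
which contradicts the hypothesis.
\end{proof}

\end{document}
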